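\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype,parskip}
\usepackage{hyperref}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Glue}{Glue}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
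\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{A geometric fixed point model for ultracommutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
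We describe global ultracommutative ring spectra in terms of their geometric fixed points, for all compact Lie groups and without inverting any primes. We construct a functor $\Phi$ to diagrams of $\E_\infty$ rings indexed by inflations and finite index norms. We then determine exactly for which global families $\cF\subset\cF'$, and which coefficients $R\subset\Q$, an $\cF'$-global ultracommutative ring amounts to an $\cF$-global one together with a factorization of a canonical map from a colimit of geometric fixed points to a Tate construction.

This presents the category of all ultracommutative rings as the limit of an explicit tower. Rationally the tower may be indexed by rank, and its first stage is the algebraic model of Balderrama--Davies--Linskens. We also show that $\Phi$ is comonadic, with an explicit comonad, integrally for finite groups and rationally for all compact Lie groups.
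\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \emph{global spectrum} encodes compatible equivariant cohomology theories for all compact Lie groups at once, and an \emph{ultracommutative ring} is a global spectrum with a commutative multiplication that supports norms \cite{Sch18}. Examples include the global sphere, global $K$-theory and global bordism.

The geometric fixed points $\Phi^GA$ of an ultracommutative ring $A$ are $\E_\infty$ rings, and they are related in two ways. A surjection $G\twoheadrightarrow K$ induces an \emph{inflation} $\Phi^KA\to\Phi^GA$, and a subgroup $H\leq G$ of finite index induces a \emph{geometric norm} $\Phi^HA\to\Phi^GA$. Balderrama--Davies--Linskens \cite[Th.A]{BDL}, settling a conjecture of Wimmer, prove that these maps determine everything when the groups are finite and the rings are rational:
\[
\UCom_{\fin,\Q}\simeq\Fun(\Span(\mathcal G,\mathcal E,\mathcal O),\CAlg_\Q).
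\]
Here $\Span(\mathcal G,\mathcal E,\mathcal O)$ is the category of spans $BK\leftarrow BH\to BG$ of finite groups, with $H\to K$ surjective and $H\to G$ injective. The goal of this article is to remove both restrictions, by identifying the data that must be added to the diagram of geometric fixed points.

Let $\cB$ be the analogous category of spans of compact Lie groups, in which $H\leq G$ has finite index (Definition \ref{def:B}). For a global family $\cF$ and a subring $R\subset\Q$, let $\UCom_{\cF,R}$ be the category of $R$-local $\cF$-global ultracommutative rings. An object $A$ of this category determines two $\E_\infty$ rings for each group $G\notin\cF$:
\[
(\ell A)(G)=\colim_{K\in\cF,\ K\to G\text{ in }\cB}\Phi^KA,\qquad(\tau A)(G)=\Phi^GF(E\cF_+,A_G).
\]
The first is generated by inflations and norms from groups in $\cF$. The second is a Tate construction. There is a canonical map $\ell A\to\tau A$, and our main theorem says when extending $A$ to more groups is the same as factoring this map.

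\begin{theoremalph}\label{A}
Geometric fixed points, inflations and geometric norms define a functor $\Phi\colon\UCom\to\Fun(\cB,\CAlg)$. Let $\cF\subset\cF'$ be global families of compact Lie groups and $R\subset\Q$ a subring. The following are equivalent.
\begin{enumerate}
\item $\Phi$ induces an equivalence from $\UCom_{\cF',R}$ to the category of pairs consisting of a ring $A\in\UCom_{\cF,R}$ and a factorization
\[
\ell A\to D\to\tau A
\]
of the canonical map through a diagram $D\colon\cB_{\cF'\setminus\cF}\to\CAlg_R$.
\item For every $K\in\cF'$, the closed subgroups of $K$ not in $\cF$ form finitely many conjugacy classes, and each has a finite Weyl group of order invertible in $R$.
\end{enumerate}
\end{theoremalph}

For $\cF=\emptyset$, this says that $\Phi\colon\UCom_{\cF',R}\to\Fun(\cB_{\cF'},\CAlg_R)$ is an equivalence if and only if every group in $\cF'$ is finite of order invertible in $R$. We thus recover the equivalence of \cite[Th.A]{BDL}, together with a converse. At the other extreme, condition (2) holds for $R=\Z$ whenever all proper subgroups of groups in $\cF'$ lie in $\cF$. Every compact Lie group can be reached by steps of this kind.

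\begin{theoremalph}\label{B}
The category $\UCom$ of all ultracommutative rings is the limit of a continuous tower of length $\omega^2$ which starts at the terminal category. Each step is given by Theorem \ref{A}(1), and adds the groups with a given dimension and number of components. The category $\UCom_\Q$ is the limit of such a tower of length $\omega$, in which each step adds all groups of a given rank.
\end{theoremalph}

The theorem of Balderrama--Davies--Linskens is the rank zero step of the second tower. If we keep just one of their two hypotheses, then the tower can be replaced by a single comonad.

\begin{theoremalph}\label{C}
The functors
\[
\UCom_\fin\to\Fun(\Span(\mathcal G,\mathcal E,\mathcal O),\CAlg),\qquad\UCom_\Q\to\Fun(\cB,\CAlg_\Q)
\]
induced by $\Phi$ are comonadic. On underlying spectra, the comonads send a diagram $D$ respectively to
\[
K\mapsto\prod_{N\trianglelefteq K}D(N)^{\tau K/N},\qquad K\mapsto\colim_{V^K=0}\ \prod_{(H)\leq K}\big(S^{V^H}\otimes D(H)\big)^{hW_KH}.
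\]
Here $(-)^{\tau K/N}$ is the proper Tate construction and $V$ runs over $K$-representations.
\end{theoremalph}

For equivariant spectra without norms, reconstruction from geometric fixed points and Tate data is well established. See Greenlees--May \cite{GM95}, Glasman \cite{Gla15}, Nikolaus--Scholze \cite{NS18} and Ayala--Mazel-Gee--Rozenblyum \cite{AMR}, and Balchin--Barthel--Greenlees \cite{BBG} for the rational case. A comonadic description of this kind appears for Taylor towers in work of Arone--Ching \cite{AC15}. With norms, the closest integral result that we know is Yang's description of normed $C_p$-rings \cite{Yan23}. An obstruction theory for normed $G$-rings has been announced in \cite{Pan26}. Wimmer \cite{Wim19} treats normed rings relative to a family of finite subgroups of a fixed compact Lie group, away from their orders.

Our results have some limits. In positive rank the rational model is expressed through diagrams of $\E_\infty$ rings and Tate constructions, and is not an abelian model in the sense of Greenlees. We do not know whether $\Phi$ is comonadic on all of $\UCom$. We also do not treat the partial systems of norms allowed in \cite{BDL}.

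The proof runs as follows. The argument of \cite{BDL} rests on a description of ultracommutative rings as a partially lax limit, which \cite{LLP} provides for finite groups. We work instead with orthogonal spectra. In \S\ref{sec:phi} we construct $\Phi$ by extending Wimmer's point-set model of geometric norms \cite{Wim19} to a strict functor on a simplicial model of $\cB$. In \S\ref{sec:free} we show that $\Phi$ preserves free objects, which is also the central step of Wimmer's strategy. It follows that the right adjoint of $\Phi$ is computed on underlying spectra. This reduces Theorem \ref{A} to a linear statement, and we prove Theorems \ref{A} and \ref{B} in \S\ref{sec:glue}. Finally, \S\ref{sec:closed} contains Theorem \ref{C} and a $T(n)$-local analogue of the theorem of \cite{BDL}.

\subsection*{Notation and conventions}
Groups are compact Lie groups, and subgroups are closed. Outside of point-set constructions, ``category'' means $\infty$-category.
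\begin{itemize}
\item $W_KH=N_KH/H$ is the Weyl group. An index $(H)\leq K$ runs over conjugacy classes of subgroups.
\item A \emph{global family} is a class of groups closed under isomorphisms, subgroups and quotients. We allow the empty family, and $\fin$ is the family of finite groups.
\item $\bL(W,V)$ is the space of linear isometric embeddings, and $\bL^G(W,V)$ is the subspace of equivariant ones.
\item $\cV_G$ is a fixed orthogonal $G$-representation, the sum of a trivial line with unit vector $v_G$ and countably infinitely many copies of each nontrivial irreducible. So $\cU_G=\R^\infty\otimes\cV_G$ is a complete universe.
\item $\CAlg$ is the category of $\E_\infty$ ring spectra. A subscript $R$ selects the objects whose (equivariant) homotopy groups are $R$-modules.
\end{itemize}

\section{Review of global homotopy theory}\label{sec:review}

We collect the results that we use, most of them from \cite{Sch18}.

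\begin{mydef}
The categories $\Sp^\gl$ and $\UCom$ are the localizations of orthogonal spectra and of commutative orthogonal ring spectra at the \emph{global equivalences}, the maps inducing isomorphisms on $\pi_*^G$ for all $G$.
\end{mydef}

The category $\Sp^\gl$ is stable and presentably symmetric monoidal, with tensor product computed by the smash product of flat spectra \cite[\S4.3]{Sch18}. Given a nonzero faithful $K$-representation $W$, write $B_\gl K$ for the orthogonal space $\bL(W,-)/K$. The spectra $\Sigma^\infty_+B_\gl K$ are positively flat. They compactly generate $\Sp^\gl$ and corepresent the fixed point spectra $X^K$ \cite[Th.4.4.3]{Sch18}.

Let $\cF$ be a global family. An \emph{$\cF$-equivalence} is a map inducing isomorphisms on $\pi^G_*$ for all $G\in\cF$. Equivalently \cite[Pr.3.3.10]{Sch18}, it induces isomorphisms on the geometric fixed point groups
\[
\Phi^G_kX=\colim_{V\subset\cU_G}[S^{k+V^G},X(V)^G],\qquad G\in\cF.
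\]
We call $X$ \emph{$\cF$-acyclic} if these groups vanish, and \emph{$\cF$-complete} if it is local with respect to the $\cF$-equivalences. Every $X$ has an $\cF$-completion $X\to X_\cF$. The underlying $G$-spectrum of $X_\cF$ is $F(E\cF_+,X_G)$, where $E\cF$ is the universal space for the subgroups of $G$ in $\cF$ \cite[Th.4.5.1, Pr.4.5.16]{Sch18}.

\begin{theorem}[Schwede]\label{thm:schwede}
The forgetful functor $u\colon\UCom\to\Sp^\gl$ has a left adjoint $\PP$, given on a positively flat spectrum $Z$ by $\PP Z=\bigvee_{n\geq0}\PP^nZ$ with $\PP^nZ=Z^{\wedge n}/\Sigma_n$. The forgetful functor $\UCom\to\CAlg(\Sp^\gl)$ is both monadic and comonadic.
\end{theorem}
\begin{proof}
The first claim follows from the model structure of \cite[Th.5.4.3]{Sch18}. The second is proved in \cite[App.B]{Sch26}.
\end{proof}

In particular $\UCom\to\CAlg(\Sp^\gl)$ is conservative and preserves limits and colimits, and $\UCom$ is presentable.

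For an orthogonal space $T$, write $T^G=\colim_V\Sing T(V)^G$, where $V$ runs over the finite dimensional subrepresentations of $\cU_G$. For a $G$-representation $V$ there is a decomposition \cite[Pr.1.5.12, Pr.B.17]{Sch18}
\begin{equation}\label{eq:fix}
(\bL(W,V)/K)^G=\coprod_{[\alpha\colon G\to K]}\bL^G(\alpha^*W,V)/C(\alpha).
\end{equation}
It is indexed by conjugacy classes of homomorphisms, and the centralizer $C(\alpha)$ of the image acts freely. A space $\bL^G(V',V)$ is contractible whenever each irreducible summand of $V'$ occurs infinitely often in $V$, by the argument of \cite[Lm.II.1.5]{LMS}. We will often combine these facts with the observation that an equivariant map between contractible principal bundles induces an equivalence on orbits.

\section{Geometric fixed points of ultracommutative rings}\label{sec:phi}

We first build a simplicial category of spans that acts strictly on geometric fixed points. Rigidifying by linear isometries is modeled on Schwede's global orbit category \cite{Sch20}.

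\begin{mydef}
A \emph{biset from $K$ to $G$} is a compact manifold $P$ with a transitive left $G$-action and a commuting free right $K$-action, such that the \emph{index} $n=|P/K|$ is finite. A \emph{frame} of $P$ is a map $\phi\colon P\to\bL(\cV_K,\cV_G)$ such that:
\begin{enumerate}
\item $\phi(gpk)=g\phi(p)k$;
\item $\phi(p)$ and $\phi(p')$ have orthogonal images if $pK\neq p'K$;
\item $\sum_{pK\in P/K}\phi(p)(v_K)=\sqrt n\,v_G$.
\end{enumerate}
\end{mydef}

Choose $p\in P$ and let $H\leq G$ be the stabilizer of $pK$. The equation $hp=p\alpha(h)$ defines a surjection $\alpha\colon H\to K$, and $P\cong G\times_HK$. So $P$ encodes the span $BK\leftarrow BH\to BG$.

\begin{lemma}
The space $\Fr(P)$ of frames is contractible, and the compact Lie group $\Aut(P)$ acts freely on it.
\end{lemma}
\begin{proof}
A frame is the same as an equivariant isometric embedding $\Ind_H^G\alpha^*\cV_K\to\cV_G$ which is prescribed on fixed vectors. As $\alpha$ is surjective, the fixed vectors of the source form a line. So $\Fr(P)$ is the space of equivariant embeddings between the complements of the fixed lines, which is contractible. The action is free because frames are injective, as $K$ acts faithfully on $\cV_K$.
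\end{proof}

\begin{mydef}\label{def:B}
The simplicial category $\cB$ has compact Lie groups as objects, and
\[
\cB(K,G)=\coprod_{[P]}\Sing\Fr(P)/\Sing\Aut(P)\simeq\coprod_{[P]}B\Aut(P).
\]
Thus an $m$-simplex is a biset with a $\Delta^m$-family of frames, up to families of isomorphisms. The composite of $(P,\phi)\colon K\to G$ and $(Q,\psi)\colon G\to L$ is $Q\times_GP$ with the frame $[q,p]\mapsto\psi(q)\phi(p)$. We write $\cB_n(K,G)$ for the part of index $n$, and $\cI\subset\cB$ for the wide subcategory of \emph{inflations}, the morphisms of index one.
\end{mydef}

The mapping spaces are Kan complexes, and we use the same names for the coherent nerves. For a class of groups $\mathcal C$, we write $\cB_{\mathcal C}$ and $\cI_{\mathcal C}$ for the full subcategories that it spans. A morphism $K\to G$ exists only if $K$ is a subquotient of $G$. So for a global family $\cF$, the subcategory $\cB_\cF$ is a \emph{sieve}: no morphism enters it from outside.

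\begin{remark}\label{rmk:finite}
The category $\cB_\fin$ is $\Span(\mathcal G,\mathcal E,\mathcal O)$. Indeed, its mapping spaces are $1$-types. Send a vertex $(P,\phi)$ to the biset $\phi(P)$, and a path to the isomorphism given by parallel transport. This is a pseudofunctor to the $(2,1)$-category of bisets, and an equivalence on mapping groupoids. That $(2,1)$-category is the span category, by the correspondence above.
\end{remark}

An isometric embedding $f\colon V\to V'$ induces a map $f_*\colon X(V)\to X(V')$ for every orthogonal spectrum $X$, by evaluating the structure map at the origin of the complement.

\begin{construction}
Let $V\subset\cV_G$ be a finite dimensional subrepresentation containing $v_G$. For an orthogonal spectrum $X$, define an orthogonal spectrum $\Phi^G_VX$ by
\[
(\Phi^G_VX)(U)=\map\big(\R_{>0},X(U\otimes V)^G\big).
\]
Its structure maps send $s\wedge f$, for $s\in S^{U'}$, to $t\mapsto\sigma((ts\otimes v_G)\wedge f(t))$, where $\sigma$ is the structure map of $X$. Pointwise multiplication makes $\Phi^G_V$ lax symmetric monoidal. Let
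\[
\Phi^GX=\colim_V\Sing\Phi^G_VX,
\]
regarded as a symmetric spectrum of simplicial sets. This is again lax symmetric monoidal in $X$.

Now let $A$ be a commutative orthogonal ring spectrum and $(P,\phi)\colon K\to G$ a framed biset of index $n$. Given $V\subset\cV_K$, choose $V'\subset\cV_G$ containing $v_G$ and all $\phi(p)(V)$. For representatives $p_1,\dots,p_n$ of $P/K$, define
\begin{equation}\label{eq:norm}
N\colon A(U\otimes V)^K\to A(U\otimes V')^G,\qquad N(x)=\big(U\otimes\phi(p_1),\dots,U\otimes\phi(p_n)\big)_*(x^n).
\end{equation}
By commutativity, $x^n\in A((U\otimes V)^n)$ is fixed by $\Sigma_n\wr K$. So $N(x)$ does not depend on the representatives, and it is $G$-fixed. The map $N$ is multiplicative. By condition (3), it takes the value of the unit at $s\otimes v_K$ to its value at $\sqrt n\,s\otimes v_G$. The parameter $t$ is there to absorb this factor: the formula
\[
(Nf)(t)=N\big(f(t/\sqrt n)\big)
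\]
defines a map $\Phi^K_VA\to\Phi^G_{V'}A$ of commutative orthogonal ring spectra.

This map is continuous in $\phi$ and invariant under isomorphisms of framed bisets. By compactness, a single $V'$ works for a $\Delta^m$-family of frames. Formula \eqref{eq:norm} is compatible with composition, and indices multiply. We therefore obtain a simplicial functor $G\mapsto\Phi^GA$ from $\cB$ to commutative symmetric ring spectra. For $n=1$ the multiplication is not used, so $G\mapsto\Phi^GX$ is a simplicial functor on $\cI$ for every orthogonal spectrum $X$.
\end{construction}

\begin{lemma}\label{lem:basic}
The functors $\Phi^G$ have the following properties.
\begin{enumerate}
\item There is a natural isomorphism $\pi_*\Phi^GX\cong\Phi^G_*X$.
\item Let $T$ be a based orthogonal space whose fixed point spaces $T(V)^G$ are well-pointed. Then $\Phi^G\Sigma^\infty T\simeq\Sigma^\infty T^G$, naturally in $G\in\cI$. If $T$ is a commutative monoid, this equivalence of spectra is natural in $G\in\cB$, where $\cB$ acts on $T^G$ by \eqref{eq:norm}.
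\item $\Phi^G$ induces a colimit-preserving symmetric monoidal functor $\Sp^\gl\to\Sp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Filtered colimits of symmetric spectra of simplicial sets are homotopy colimits, and $\R_{>0}$ is contractible. So $\pi_k\Phi^GX=\colim_{V,m}\pi_{k+m}X(\R^m\otimes V)^G$. The representations $\R^m\otimes V$ are cofinal in $\cU_G$.

(2) Consider the sequential spectrum with $m$th term $S^m\wedge\colim_V\Sing T(\R^m\otimes V)^G$. It maps to $\Sigma^\infty T^G$ by a $\pi_*$-isomorphism. It also maps to $\Phi^G\Sigma^\infty T$ by the level equivalence $s\wedge y\mapsto(t\mapsto(ts\otimes v_G)\wedge y)$. Both maps commute strictly with the action of framed bisets.

(3) By (1), $\Phi^G$ inverts global equivalences and preserves sums. It commutes with homotopy fibers, so it preserves all colimits. It then suffices to check that the lax monoidal structure is strong on the unit and on pairs of generators. By (2), this reduces to showing that
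\[
(B_\gl K)^G\times(B_\gl K')^G\to(B_\gl(K\times K'))^G
\]
is an equivalence. This follows from \eqref{eq:fix}, as $C(\alpha,\alpha')=C(\alpha)\times C(\alpha')$.
\end{proof}

\begin{theorem}\label{thm:phi}
The construction above induces functors
\[
\Phi\colon\UCom\to\Fun(\cB,\CAlg),\qquad\Phi\colon\Sp^\gl\to\Fun(\cI,\Sp)
\]
which commute with the forgetful functors. Both are conservative and preserve colimits and finite limits.
\end{theorem}
\begin{proof}
A simplicial diagram of (commutative ring) symmetric spectra determines a diagram in the underlying $\infty$-category \cite[Pr.4.2.4.4]{HTT}. By Lemma \ref{lem:basic}(1), a map is a global equivalence exactly when it induces an equivalence of these diagrams. So the functors exist and are conservative. The value of the first at $G$ is the composite $\UCom\to\CAlg(\Sp^\gl)\to\CAlg$. The remaining claims now follow from Theorem \ref{thm:schwede} and Lemma \ref{lem:basic}(3).
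\end{proof}

\section{Free and cofree objects}\label{sec:free}

The forgetful functor $u\colon\Fun(\cB,\CAlg)\to\Fun(\cI,\Sp)$ has a left adjoint $\FF$, given by left Kan extension followed by the free $\E_\infty$ ring:
\[
(\FF M)(G)=\Sym\Big(\bigoplus_{n\geq1}J_nM\Big),\qquad J_nM=\int^{L\in\cI}\cB_n(L,G)_+\otimes M(L).
\]
Our first goal is to compare $\FF$ with $\PP$.

Let $H\leq G$ have finite index. Define $\cB^H(L,G)$ in the same way as $\cB(L,G)$, using bisets $P$ together with a point of $P/L$ whose stabilizer is $H$. The finite group $W_GH$ acts freely by moving this point, and
\begin{equation}\label{eq:cover}
\cB_n(L,G)=\coprod_{(H)\leq G,\ [G:H]=n}\cB^H(L,G)/W_GH,
\end{equation}
naturally in $L\in\cI$.

\begin{lemma}\label{lem:rep}
Fix a frame $\psi$ of $G$, viewed as a biset from $H$ to $G$. Composition with $(G,\psi)$ is an equivalence $\cI(-,H)\to\cB^H(-,G)$.
\end{lemma}
\begin{proof}
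The assignment $P\mapsto G\times_HP$ is bijective on isomorphism classes and on automorphism groups; its inverse takes the fiber over the marked point. On each component, the map is induced by an equivariant map $\Fr(P)\to\Fr(G\times_HP)$ of contractible spaces.
\end{proof}

\begin{theorem}\label{thm:free}
For every global spectrum $Z$, the canonical map $\FF\Phi Z\to\Phi\PP Z$ is an equivalence.
\end{theorem}
\begin{proof}
Fix $G$ and let $\theta_Z$ be the value of this map at $G$.

\emph{Step 1: weights.} For positively flat $Z$, the spectra $\Phi^G\PP^nZ$ form a graded commutative ring spectrum whose sum is $\Phi^G\PP Z$. By \eqref{eq:norm}, a biset of index $n$ carries $\Phi^LZ$ into $\Phi^G\PP^nZ$. If we place $J_n\Phi Z$ in weight $n$, then $\theta$ becomes a natural transformation between functors from $\Sp^\gl$ to nonnegatively graded $\E_\infty$ rings. Both functors have $\bS$ in weight zero. Both preserve colimits, since forgetting the grading is conservative and preserves colimits.

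In particular, $\theta_{\Sigma Z}$ is obtained from $\theta_Z$ by the bar construction $A\mapsto\bS\otimes_A\bS$. The skeletal filtration of the latter has layers $\Sigma^q\bar A^{\otimes q}$, where $\bar A$ is the part of positive weight. For $q\geq2$, the weight $n$ part of this layer involves only weights below $n$. We conclude:
\begin{quote}
$(*)$ If $\theta_Z$ is an equivalence in weights below $n$ and has cofiber $Q$ in weight $n$, then $\theta_{\Sigma Z}$ is an equivalence in weights below $n$ and has cofiber $\Sigma Q$ in weight $n$.
\end{quote}
So the class of $Z$ for which $\theta_Z$ is an equivalence is closed under desuspension as well as colimits. We may therefore assume that $Z=\Sigma^\infty_+Y$ with $Y=\bL(W,-)/K$. We will show that for all $n,k\geq1$, the cofiber of $\theta_{\Sigma^kZ}$ in weight $n$ is $2k$-connective. This suffices: by $(*)$, the lowest weight nonzero cofiber of $\theta_Z$ would be $k$-connective for every $k$, which is impossible.

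\emph{Step 2: connectivity.} The weight $n$ part of the source of $\theta_{\Sigma^kZ}$ is the sum of $J_n\Phi\Sigma^kZ$ and of summands of $\Sym^q$ with $q\geq2$. The latter are $2k$-connective.

For the target, let $C=\bL(W^n,-)/(\Sigma_n\wr K)$. A point of $C(V)$ is a set $c$ of $n$ points of $Y(V)$ with pairwise orthogonal images. We have $\PP^n\Sigma^kZ=\Sigma^\infty T$, where $T(V)$ is the Thom space of the bundle over $C(V)$ with fiber $\map(c,\R^k)$. So $T^G$ is the Thom space over $C^G$ of the bundle with fiber $\map(c/G,\R^k)$. Let $C^{\mathrm{tr}}\subset C^G$ be the union of the components on which $G$ acts transitively on $c$. By Lemma \ref{lem:basic}(2), $\Phi^G\PP^n\Sigma^kZ$ is the sum of $\Sigma^k\Sigma^\infty_+C^{\mathrm{tr}}$ and a $2k$-connective spectrum. Moreover, $J_n\Phi\Sigma^kZ$ maps to the first summand by $\Sigma^k\Sigma^\infty_+$ of
\begin{equation}\label{eq:unstable}
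\int^{L\in\cI}\cB_n(L,G)\times Y^L\to C^{\mathrm{tr}},\qquad(P,\phi,y)\mapsto\{\phi(p)_*y: p\in P\}.
\end{equation}
It remains to show that \eqref{eq:unstable} is an equivalence.

\emph{Step 3: transitive configurations.} For $H\leq G$ of index $n$, let $C_H$ be the space of transitive configurations with a marked point whose stabilizer is $H$. Then $C^{\mathrm{tr}}=\coprod_{(H)}C_H/W_GH$, and the actions are free. By \eqref{eq:cover}, the map \eqref{eq:unstable} is the coproduct of the homotopy orbits of $W_GH$-equivariant maps
\[
\int^{L\in\cI}\cB^H(L,G)\times Y^L\to C_H.
\]
By Lemma \ref{lem:rep} and the Yoneda lemma, this is the map $\psi(1)_*\colon Y^H\to C_H$. A marked transitive configuration is determined by its marked point, which may be any $H$-fixed point $y$ with $gy\perp y$ for all $g\notin H$. So \eqref{eq:fix} identifies our map with
\[
\coprod_{[\alpha\colon H\to K]}\bL^H(\alpha^*W,\cU_H)/C(\alpha)\to\coprod_{[\alpha\colon H\to K]}\bL^G(\Ind_H^G\alpha^*W,\cU_G)/C(\alpha).
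\]
On each summand it is induced by an equivariant map of contractible principal $C(\alpha)$-bundles, so it is an equivalence.
\end{proof}

We turn to right adjoints. For a global family $\cF$, let $\Phi_\cF$ be either functor of Theorem \ref{thm:phi} followed by restriction to the groups in $\cF$. It preserves colimits, so it has a right adjoint $\Gamma_\cF$. In the linear case $\Gamma_\cF$ is exact. It lands in $\cF$-complete spectra, since $\Phi_\cF$ inverts $\cF$-equivalences.

\begin{cor}\label{cor:bc}
The functor $\PP$ preserves $\cF$-equivalences. The canonical map $u\Gamma_\cF\to\Gamma_\cF u$ is an equivalence, compatible with the counits.
\end{cor}
\begin{proof}
As $\cB_\cF$ is a sieve, $\FF$ commutes with restriction to $\cF$. So Theorem \ref{thm:free} gives $\FF\Phi_\cF\simeq\Phi_\cF\PP$. This proves the first claim, and the second follows by passing to right adjoints.
\end{proof}

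\begin{prop}\label{prop:cofree}
For every group $K$ and every $M\colon\cI_\cF\to\Sp$, there is a natural equivalence
\[
(\Gamma_\cF M)^K\simeq\prod_{(H)\leq K,\ H\in\cF}M(H)^{hW_KH},
\]
where the action of $W_KH$ on $H\in\cI$ lifts the conjugation action. For a global spectrum $X$, the composite $\pi^K_*X\to\pi_*^K\Gamma_\cF\Phi_\cF X\to\Phi^H_*X$ of the unit and the projection is $\Phi^H\circ\res^K_H$.
\end{prop}
\begin{proof}
For $H\leq K$, let $Y_H(G)\subset(\bL(W,-)/H)^G$ be the union of the components in \eqref{eq:fix} indexed by surjections $G\to H$. This is a functor of $G\in\cI$ with a free action of $W_KH$.

Consider a $G$-fixed $K$-orbit in $\bL(W,V)$. Its points determine conjugate homomorphisms $G\to K$, and those with image exactly $H$, if there are any, form a single $N_KH$-orbit. Hence
\[
(B_\gl K)^G=\coprod_{(H)\leq K}Y_H(G)/W_KH.
\]
A point of $\bL^H(W,\cU_H)$ determines $y_H\in Y_H(H)$, and so a natural map $\cI(H,-)\to Y_H$. At $G$, the components of both sides are indexed by conjugacy classes of surjections $\alpha\colon G\to H$. On each component the map is induced by a map $\Fr(P)\to\bL^G(\alpha^*W,\cU_G)$ of contractible spaces, equivariant for the center $\Aut(P)=C(\alpha)$ of $H$. So it is an equivalence, and Lemma \ref{lem:basic}(2) gives
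\begin{equation}\label{eq:gen}
\Phi\Sigma^\infty_+B_\gl K\simeq\bigoplus_{(H)\leq K}\big(\Sigma^\infty_+\cI(H,-)\big)_{hW_KH}.
\end{equation}
The summands with $H\notin\cF$ vanish on $\cF$, so mapping into $M$ gives the formula. By the Yoneda lemma, the last claim may be checked on the tautological class in $\pi_0^K\Sigma^\infty_+B_\gl K$. Both maps send it to the class of $y_H$.
\end{proof}

\section{Gluing ultracommutative rings}\label{sec:glue}

We now prove Theorems \ref{A} and \ref{B}. First we need completions of rings.

\begin{lemma}
The full subcategory $\UCom_\cF\subset\UCom$ of rings with $\cF$-complete underlying spectrum is reflective. The reflection $A\to A_\cF$ is the $\cF$-completion on underlying spectra.
\end{lemma}
\begin{proof}
The $\cF$-equivalences are the maps inverted by the left adjoint $\Phi_\cF$. So they are the local equivalences of a Bousfield localization $A\mapsto A_\cF$ \cite[Pr.5.5.4.15, Pr.5.5.4.16]{HTT}. As $\PP$ preserves $\cF$-equivalences, $uA_\cF$ is $\cF$-complete, and is therefore the completion of $uA$. In particular, $A$ is local if and only if $uA$ is complete.
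\end{proof}

Thus $\UCom_\cF$ is the localization of $\UCom$ at the $\cF$-equivalences. By Remark \ref{rmk:finite} and \cite[Th.B]{LLP}, the categories $\UCom_\fin$ and $\Fun(\cB_\fin,\CAlg)$ are those considered in \cite{BDL}. Completion and $\Gamma_\cF$ are exact on underlying spectra, so they preserve $R$-local objects.

\begin{mydef}
A pair $\cF\subset\cF'$ of global families is \emph{$R$-thin} if it satisfies condition (2) of Theorem \ref{A}.
\end{mydef}

\begin{prop}\label{prop:linear}
If $\cF\subset\cF'$ is $R$-thin, then $\Phi_{\cF'}$ and $\Gamma_{\cF'}$ restrict to inverse equivalences between the $R$-local, $\cF'$-complete, $\cF$-acyclic global spectra and the functors $\cI_{\cF'}\to\Sp_R$ that vanish on $\cF$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:cofree}, $\Gamma_{\cF'}$ takes the second category to the first. It is conservative, as $M(K)$ is a factor of $(\Gamma_{\cF'}M)^K$. So it suffices to show that the unit is an isomorphism on $\pi^K_*$ for $K\in\cF'$. By thinness and Proposition \ref{prop:cofree}, the unit is the map
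\[
(\Phi^H\circ\res^K_H)\colon\pi^K_*X\to\prod_{(H)\leq K,\ H\notin\cF}(\Phi^H_*X)^{W_KH}.
\]
We show that this is bijective for every $K$-spectrum of the form $X=\tilde E\cF\otimes Z\otimes\bS_R$, where $\bS_R$ is the $R$-local sphere. This covers all $R$-local $K$-spectra that are $\cF$-acyclic.

The product is finite and the Weyl groups have invertible order, so both sides are homology theories in $Z$. We may therefore take $Z=\Sigma^\infty_+K/L$, so that $X=\Sigma^\infty T\otimes\bS_R$ for a $K$-space $T$ with $T^H\simeq*$ for $H\in\cF$. The tom Dieck splitting \cite[Th.V.9.1]{LMS} then reads
\[
\pi^K_*X\cong\bigoplus_{(H)\leq K,\ H\notin\cF}(\Phi^H_*X)_{W_KH}.
\]
Here $x\in\Phi^H_*X=\pi_*\Sigma^\infty T^H\otimes R$ corresponds to $\tr_H^K\tilde x$, where $\tilde x\in\pi^H_*X$ is obtained by inflation. The class $\Phi^{H'}\res^K_{H'}\tr_H^K\tilde x$ vanishes unless $H'$ is subconjugate to $H$, and equals $\sum_{w\in W_KH}wx$ for $H'=H$ \cite[Pr.3.4.2]{Sch18}. So our map is triangular. Its diagonal entries are the norm maps from coinvariants to invariants, which are bijective.
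\end{proof}

\begin{mydef}
Let $\Glue_R(\cF,\cF')$ be the category of triples $(A,D,\gamma)$ with $A\in\UCom_{\cF,R}$ and $D\colon\cB_{\cF'}\to\CAlg_R$, where $\gamma\colon D\to\Phi_{\cF'}A$ is an equivalence on $\cF$. Define
\[
\Psi\colon\UCom_{\cF',R}\to\Glue_R(\cF,\cF'),\qquad\Psi(A')=\big(A'_\cF,\ \Phi_{\cF'}A',\ \Phi_{\cF'}A'\to\Phi_{\cF'}A'_\cF\big).
\]
\end{mydef}

This is the category of pairs in Theorem \ref{A}(1). Indeed, $\cB_\cF$ is a sieve. So an extension of $\Phi_\cF A$ to $\cB_{\cF'}$ is the same as a diagram on $\cB_{\cF'\setminus\cF}$ under $\ell A$, the restriction of the left Kan extension. The extension $\Phi_{\cF'}A$ defines the canonical map $\ell A\to\tau A$, because $A$ is $\cF$-complete. Finally, $\gamma$ is a map to $\tau A$ under $\ell A$. Theorem \ref{A} therefore follows from Theorem \ref{thm:phi} and the next result.

\begin{theorem}\label{thm:main}
The functor $\Psi$ is an equivalence if and only if $\cF\subset\cF'$ is $R$-thin.
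\end{theorem}
\begin{proof}
Abbreviate $\Phi=\Phi_{\cF'}$ and $\Gamma=\Gamma_{\cF'}$. We have
\begin{align*}
\Map(\Psi A',(A,D,\gamma))&\simeq\Map(A'_\cF,A)\times_{\Map(\Phi A',\Phi A)}\Map(\Phi A',D)\\
&\simeq\Map(A',A\times_{\Gamma\Phi A}\Gamma D).
\end{align*}
So $\Psi$ has a right adjoint, which sends $(A,D,\gamma)$ to $B=A\times_{\Gamma\Phi A}\Gamma D$. As $\Psi$ is conservative, it is an equivalence if and only if the counit is one.

Let $M\colon\cI_{\cF'}\to\Sp_R$ be the fiber of $u\gamma$; it vanishes on $\cF$. By Corollary \ref{cor:bc}, the fiber of $uB\to uA$ is $\Gamma M$, which is $\cF$-acyclic by Proposition \ref{prop:cofree}. So the first component $B_\cF\to A$ of the counit is always an equivalence. The second component $\Phi B\to D$ is a map over $\Phi A$. By Corollary \ref{cor:bc} again, it induces on fibers the linear counit
\[
\epsilon_M\colon\Phi\Gamma M\to M.
\]
If the pair is $R$-thin, then $\epsilon_M$ is an equivalence by Proposition \ref{prop:linear}. This proves one implication.

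Conversely, suppose that $\Psi$ is an equivalence. Let $\underline{HR}\colon\cB_{\cF'}\to\CAlg_R$ be the constant diagram, and let $M$ be any $\underline{HR}$-module vanishing on $\cF$. Put $A'=\Gamma\underline{HR}$. The counit $\Phi A'\to\underline{HR}$ makes $M$ a $\Phi A'$-module, and we form the split square-zero extension $D=\Phi A'\oplus M$. The composite $D\to\Phi A'\to\Phi A'_\cF$ defines an object of $\Glue_R(\cF,\cF')$, and its fiber has $M$ as a summand. So $\epsilon_M$ is an equivalence.

It follows that for any such modules $M_i$, the map $\bigoplus_i\Gamma M_i\to\Gamma(\bigoplus_iM_i)$ is an $\cF'$-equivalence. Hence for $K\in\cF'$ we have
\begin{equation}\label{eq:sums}
\bigoplus_i\pi_0^K\Gamma M_i\cong\pi_0^K\Gamma\Big(\bigoplus_iM_i\Big).
\end{equation}
As $\cB_\cF$ is a sieve, there is a module $M$ which is zero on $\cF$ and constant with value $HR$ on $\cF'\setminus\cF$. Proposition \ref{prop:cofree} gives
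\[
\pi^K_{-i}\Gamma M\cong\prod_{(H)\leq K,\ H\notin\cF}H^i(BW_KH;R).
\]
First take $M_i=M$ for all $i\geq0$. Then \eqref{eq:sums} says that $\bigoplus_i\prod_{(H)}R\to\prod_{(H)}\bigoplus_iR$ is bijective, so there are only finitely many classes $(H)$.

Next take $M_i=\Sigma^iM$, so that $\bigoplus_iM_i\simeq\prod_iM_i$. Then \eqref{eq:sums} says that $H^i(BW_KH;R)=0$ for large $i$. So $H^*(BW_KH;k)$ is finite dimensional for $k=\Q$, and for $k=\mathbf F_p$ with $p\notin R^\times$. The cohomology of a closed subgroup is a finite module over that of the ambient group \cite[\S2]{Qui71}. So $W_KH$ contains no circle, and no $C_p$ with $p\notin R^\times$. It is therefore finite of order invertible in $R$.
\end{proof}

To iterate this theorem we need a supply of thin pairs and a way to pass to unions. Attach to $G$ the ordinal $s(G)=\omega\cdot\dim G+(|\pi_0G|-1)$. The \emph{rank} of $G$ is the dimension of a maximal torus.

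\begin{lemma}\label{lem:thin}
The classes $\cF_\lambda=\{G:s(G)<\lambda\}$ and $\mathcal R_r=\{G:\operatorname{rank}G<r\}$ are global families. Each pair $\cF_\lambda\subset\cF_{\lambda+1}$ is $\Z$-thin, and each pair $\mathcal R_r\subset\mathcal R_{r+1}$ is $\Q$-thin.
\end{lemma}
\begin{proof}
Neither invariant increases on passing to a subgroup or a quotient. A proper subgroup has strictly smaller $s$, which proves the claim about $\cF_\lambda$.

Let $K$ have rank $r$ and maximal torus $T$. Up to conjugacy, a subgroup $H$ of rank $r$ contains $T$. Its identity component is determined by a subset of the roots of $K$. Maximal tori are conjugate, so $H$ is generated by its identity component and $N_HT$. As $N_KT/T$ is finite, there are finitely many such $H$. Conjugacy of maximal tori in $H$ also gives $N_KH=H\cdot(N_KH\cap N_KT)$. So $W_KH$ is a subquotient of $N_KT/T$, and is finite.
\end{proof}

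\begin{lemma}\label{lem:limit}
If $\cF$ is the union of an increasing well-ordered chain of global families $\cF_i$, then completion induces an equivalence $\UCom_{\cF,R}\simeq\lim_i\UCom_{\cF_i,R}$.
\end{lemma}
\begin{proof}
This functor is conservative, and its right adjoint sends $(A_i)$ to $\lim_iA_i$. For $G\in\cF_i$, the tower $(A_j^G)_j$ is constant from the $i$th stage on. So $\lim_jA_j\to A_i$ is an $\cF_i$-equivalence, which means that the counit is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{thm:main} and Lemma \ref{lem:limit} to the two chains of Lemma \ref{lem:thin}. Both start with the empty family and exhaust all compact Lie groups.
\end{proof}

Each step of the integral tower involves only inflations: if $s(K)=s(G)$, then every morphism $K\to G$ in $\cB$ has index one. For finite groups these morphisms are invertible, so the new datum at $G$ is a single factorization of $\E_\infty$ rings with an action of $\Aut(BG)$.

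\begin{example}
The pair $\emptyset\subset\{e\}$ gives $\UCom_{\{e\}}\simeq\CAlg$. Next, $\cB(e,C_p)\simeq*\amalg BC_p$, the two components being the inflation and the norm. So a $\{e,C_p\}$-global ultracommutative ring is an $\E_\infty$ ring $A$ together with an $\Aut(BC_p)$-equivariant factorization
\[
A\otimes A^{\otimes BC_p}\to D\to A^{tC_p}.
\]
This is the global counterpart of Yang's description \cite{Yan23}.
\end{example}

\section{Models in closed form}\label{sec:closed}

We finish by collapsing the towers of length $\omega$ to a single comonad.

\begin{theorem}\label{thm:comonadic}
Let $\cF$ be the union of a chain $\emptyset=\cF_0\subset\cF_1\subset\cdots$ of length $\omega$ in which every step is $R$-thin. Then $\Phi_\cF\colon\UCom_{\cF,R}\to\Fun(\cB_\cF,\CAlg_R)$ is comonadic.
\end{theorem}
\begin{proof}
This functor is a conservative left adjoint. By the Barr--Beck--Lurie theorem \cite[Th.4.7.3.5]{HA}, we must show that it preserves totalizations of $\Phi_\cF$-split cosimplicial objects. Limits are computed on underlying spectra. So let $X^\bullet$ be a cosimplicial $R$-local global spectrum such that $\Phi_\cF X^\bullet$ is split.

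Call a cosimplicial object of a stable category \emph{good} if it lies in the thick subcategory generated by the split ones. Exact functors preserve good objects and their totalizations. We claim that every $X^\bullet_{\cF_i}$ is good; this is clear for $i=0$. Let $Z^\bullet$ be the fiber of $X^\bullet_{\cF_{i+1}}\to X^\bullet_{\cF_i}$. Then $\Phi_{\cF_{i+1}}Z^\bullet$ is the fiber of $\Phi_{\cF_{i+1}}X^\bullet\to\Phi_{\cF_{i+1}}X^\bullet_{\cF_i}$, so it is good by induction. By Proposition \ref{prop:linear}, $Z^\bullet\simeq\Gamma_{\cF_{i+1}}\Phi_{\cF_{i+1}}Z^\bullet$ is good as well, and the claim follows.

Limits preserve $\cF_i$-equivalences. So for $G\in\cF_i$ we obtain
\[
\Phi^G\Tot X^\bullet\simeq\Phi^G\Tot X^\bullet_{\cF_i}\simeq\Tot\Phi^GX^\bullet_{\cF_i}\simeq\Tot\Phi^GX^\bullet.\qedhere
\]
\end{proof}

By Corollary \ref{cor:bc}, the comonad is computed on underlying spectra. For a finite group $Q$ acting on a spectrum $M$, the \emph{proper Tate construction} is $M^{\tau Q}=\colim_{V^Q=0}(S^V\otimes M)^{hQ}$. It equals $M$ when $Q$ is trivial.

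\begin{prop}\label{prop:comonad}
For every group $K$ and every $M\colon\cI_\cF\to\Sp$, we have
\[
\Phi^K\Gamma_\cF M\simeq\colim_{V^K=0}\ \prod_{(H)\leq K,\ H\in\cF}\big(S^{V^H}\otimes M(H)\big)^{hW_KH}.
\]
If $K\in\cF$, the counit is given on homotopy groups by the projection to the factor $H=K$. If moreover $K$ is finite, then $\Phi^K\Gamma_\cF M\simeq\prod_{N\trianglelefteq K}M(N)^{\tau K/N}$.
\end{prop}
\begin{proof}
Let $V$ run through an exhaustive sequence of faithful subrepresentations of the complement of $v_K$ in $\cV_K$. Then $\Phi^KX\simeq\colim_V(S^V\otimes X)^K$. The functor $X\mapsto(S^V\otimes X)^K$ is corepresented by the semifree spectrum $F_{K,V}$, because it is given by $X(V)^K$ on global $\Omega$-spectra \cite[\S4.3]{Sch18}. The transition maps are corepresented by the maps $F_{K,V'}\to F_{K,V}$ that restrict embeddings.

The space $F_{K,V}(U)$ is the Thom space of the complement bundle $U-V$ over $\bL(V,U)/K$. Taking fixed points, we see that $\Phi^GF_{K,V}$ is the Thom spectrum over $(B_\gl K)^G$ of the virtual bundle $-(\alpha^*V)^G$. On the space $Y_H(G)$ from the proof of Proposition \ref{prop:cofree}, this is the constant bundle $-V^H$, naturally in $G\in\cI$ and equivariantly for $W_KH$. So \eqref{eq:gen} becomes
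\[
\Phi F_{K,V}\simeq\bigoplus_{(H)\leq K}\big(S^{-V^H}\otimes\Sigma^\infty_+\cI(H,-)\big)_{hW_KH},
\]
with transition maps dual to the inclusions $S^{V^H}\subset S^{(V')^H}$. Mapping into $M$ gives the first formula. The counit evaluates a map $\Phi F_{K,V}\to M$ on the tautological class in $\Phi^K_0F_{K,V}$, which generates the summand $H=K$.

If $K$ is finite, the product commutes with the colimit. If $H$ is not normal, then $V^{N_KH}$ grows without bound. So cofinally many of the maps $S^{V^H}\to S^{(V')^H}$ are $W_KH$-equivariantly null, and this factor vanishes. If $H=N$ is normal, the $V^N$ are cofinal among $K/N$-representations without nonzero fixed vectors, and the factor is $M(N)^{\tau K/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{thm:comonadic} to the chains $(\cF_\lambda)_{\lambda<\omega}$ and $(\mathcal R_r)_{r<\omega}$ of Lemma \ref{lem:thin}. Then use Remark \ref{rmk:finite} and Proposition \ref{prop:comonad}.
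\end{proof}

\begin{example}
Take $\cF=\fin$, $\cF'=\fin\cup\{S^1\}$ and $R=\Q$. An object of $\UCom_{\fin,\Q}$ has the form $A=\Gamma_\fin D$ for a diagram $D\colon\cB_\fin\to\CAlg_\Q$. The only morphism from a finite group to $S^1$ is the inflation from the trivial group, so $(\ell A)(S^1)=D(e)$. Extending $A$ to the circle therefore amounts to a factorization
\[
D(e)\to D(S^1)\to\colim_{V^{S^1}=0}\ \prod_{n\geq1}\big(S^{V^{C_n}}\otimes D(C_n)\big)^{hS^1/C_n},
\]
equivariant for the monoid $\cB(S^1,S^1)\simeq\coprod_{d\neq0}BS^1$ of self-isogenies. The target is the localization at Euler classes that appears in Greenlees' model for rational $S^1$-spectra \cite{Gre99}.
\end{example}

Tate constructions also vanish in monochromatic homotopy theory, so the theorem of \cite{BDL} has an analogue at every height.

\begin{cor}
Fix a prime and a height $n\geq1$. The localization of $\UCom_\fin$ at the maps inducing $T(n)$-equivalences on all geometric fixed points is $\Fun(\Span(\mathcal G,\mathcal E,\mathcal O),\CAlg(\Sp_{T(n)}))$.
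\end{cor}
\begin{proof}
The functor $L_{T(n)}\Phi_\fin$ has as its right adjoint the restriction of $\Gamma_\fin$ to $T(n)$-local diagrams, and it suffices to show that the counit is an equivalence. By Proposition \ref{prop:comonad}, we need $M^{\tau Q}$ to be $T(n)$-acyclic when $M$ is $T(n)$-local and $Q$ is nontrivial. This spectrum is a module over $(L_{T(n)}\bS)^{\tau Q}$, hence over $(L_{T(n)}\bS)^{tQ}$. The latter is $T(n)$-acyclic by Kuhn's theorem \cite{Kuh04}.
\end{proof}

\end{document}
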